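\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\HH}{\mathbb H}
\newcommand{\cB}{\mathcal B}

\title[Positive nearby Lagrangians]{Positive nearby Lagrangians in the cotangent bundle of a Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D12; Secondary 53D35, 32Q65}
\keywords{Nearby Lagrangian conjecture, ruled surface, Lagrangian fibration, equivariant Hamiltonian isotopy}

\begin{document}

\begin{abstract}
The cotangent bundle of a closed Riemann surface of positive genus compactifies to a complex ruled surface.
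We show that a closed exact Lagrangian which is symplectic for some K\"ahler form on this compactification is Hamiltonian isotopic to the zero section.
The isotopy respects finite symmetry groups and exists in families.
The proof uses a holomorphic sphere ruling whose leaves are Lagrangian in the cotangent bundle.
We do not remove the positivity hypothesis.
In genus at least two we exhibit an obstacle to doing so: for suitable almost complex structures, no holomorphic disk with boundary near infinity reaches the zero section.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section-intro}

According to the nearby Lagrangian conjecture, the zero section should be the only closed exact Lagrangian in the cotangent bundle of a closed manifold, up to Hamiltonian isotopy.
We prove this for orientable surfaces of every positive genus under a positivity hypothesis on the Lagrangian.

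Let $\Sigma$ be a closed connected Riemann surface of genus $g\geq1$.
Write $W=T^*\Sigma$, with its canonical symplectic form $\omega=d\lambda$ and zero section $Z$.
Identify $W$ with the canonical line bundle $K$, and let
\[
X=\mathbb P(K\oplus\mathcal O)=W\cup\Delta
\]
be the ruled surface obtained by adding the section $\Delta$ at infinity.
Denote its complex structure by $I$.
We call a closed embedded $\omega$-Lagrangian $L\subset W$ \emph{positive} if there is a symplectic form $\kappa$ on $X$ which tames $I$ and whose restriction to $L$ vanishes nowhere.
The form $\kappa$ may depend on $L$, and any K\"ahler form is allowed.
We orient $L$ by $\kappa$.

\begin{theorem}\label{thm-main}
Let $L\subset T^*\Sigma$ be a closed connected positive Lagrangian.
\begin{enumerate}
\item A compactly supported Hamiltonian isotopy takes $L$ to a Lagrangian that meets every cotangent fiber in finitely many points, each of positive local intersection index.
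\item If $L$ is exact, then a compactly supported Hamiltonian isotopy takes $L$ to the zero section.
\item If $L$ is invariant under the cotangent lift of a finite group $G$ of holomorphic or antiholomorphic automorphisms of $\Sigma$, then these isotopies can be chosen to commute with $G$.
\item A smooth family of closed connected exact positive Lagrangians, parametrized by a compact manifold, is null-homotopic in the space of exact Lagrangians.
\end{enumerate}
\end{theorem}

Positivity is a $C^1$-open condition.
It does not ask that $L$ be transverse to the cotangent fibers, which are themselves $\kappa$-symplectic.
By convex duality, the theorem gives a complex-analytic constraint on any counterexample to the conjecture.

\begin{corollary}\label{cor-current}
Let $L\subset T^*\Sigma$ be a closed connected oriented exact Lagrangian that is not Hamiltonian isotopic to $Z$.
For every complex structure on $\Sigma$, there are a positive $(1,1)$-current $T$ on $X$ and a nonzero positive measure $\mu$ on $L$ such that $T+\mu[L]$ is a boundary.
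\end{corollary}

Here $\mu[L]$ is the current obtained by integrating the oriented unit tangent bivector of $L$ against $\mu$.

These results fall short of the full conjecture for $g\geq2$, because we do not know how to deform an arbitrary exact Lagrangian to a positive one.
In low genus, the usual starting point is that rulings by holomorphic spheres, planes or cylinders exist for every compatible almost complex structure.
Our second theorem shows that rulings by disks or planes can disappear in higher genus.
It also shows that the taming form cannot be omitted from our construction.

\begin{theorem}\label{thm-barrier}
Suppose that $g\geq2$, and measure covectors $p$ in the hyperbolic metric.
There is an almost complex structure $J$ on $W$ of each of the following two kinds:
\begin{enumerate}
\item $J$ is $\omega$-compatible, and agrees with any prescribed compatible structure on $\{|p|\geq4\}$;
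\item every $J$-complex line is $\omega$-Lagrangian, and $J=I$ on $\{|p|\geq4\}$,
\end{enumerate}
with the following property.
Let $S$ be a compact connected Riemann surface with nonempty boundary, and let $u:S\to W$ be a $J$-holomorphic map that is trivial on $\pi_1$.
If $u(\partial S)\subset\{|p|>3\}$, then $u(S)\subset\{|p|>3\}$.
\end{theorem}

In all dimensions, the projection of a closed connected exact Lagrangian to the base is a simple homotopy equivalence, by work of Abouzaid \cite{Abouzaid}, Kragh \cite{Kragh} and Abouzaid--Kragh \cite{AK}.
A recent preprint \cite{OpenAI} gives a counterexample to the isotopy statement in high dimensions.

For surfaces, Eliashberg and Polterovich treated the plane \cite{EP}, Hind the sphere \cite{Hind}, Hind, Pinsonnault and Wu the projective plane \cite{HPW}, and Dimitroglou Rizell, Goodman and Ivrii the torus \cite{DRGI}.
Gao, Wu and Yuan \cite{GWY} recently settled the Klein bottle by constructing invariant sphere rulings on a compactification of its orientation cover.
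That paper is the starting point of this one.
Adaloglou, Bargall\'o i G\'omez and Hauber \cite{ABH} studied the analogous question for Lagrangian pinwheels.
In higher genus, the preprint of Hind and Ivrii \cite{HI} concerns smooth isotopy, and C\^ot\'e and Dimitroglou Rizell \cite{CDR} proved Hamiltonian uniqueness of cotangent fibers over open surfaces.

Positivity is a version, free of any choice of metric, of the almost calibrated condition in the Thomas--Yau program \cite{TY}.
Surfaces that are Lagrangian for one form and symplectic for another also occur in Wang's work on the mean curvature flow of area-preserving maps \cite{Wang}.
We use no geometric flow.
The passage from pairs of two-forms to almost complex structures is standard; see Donaldson \cite{Donaldson}.
The idea of regarding solutions of elliptic Monge--Amp\`ere systems as holomorphic curves is due to Gromov \cite{Gromov} and was developed by Labourie \cite{Labourie}.

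\subsection*{Outline of the proof}

For $g\geq2$, the zero section has square $2g-2>0$ and zero $\omega$-area.
Hence no neighborhood of it embeds symplectically in a closed four-manifold with $b^+=1$, and the compactifications of \cite{DRGI,GWY} have no direct analogue.
We therefore let the auxiliary form $\kappa$ control the area of holomorphic curves, and allow $\omega$ to have a pole along $\Delta$.

We construct a path of $\kappa$-tame almost complex structures $J_t$, starting at $I$, such that all $J_t$-complex lines in $TW$ are $\omega$-Lagrangian and $L$ is $J_1$-holomorphic.
The choices involved form a convex set.
The $J_t$-holomorphic spheres in the fiber class rule $X$, and removing $\Delta$ gives a fibration of $W$ by Lagrangian planes.

Since the inverse of $\omega$ extends smoothly over $\Delta$, these planes are complete for their natural affine structures.
Each fibration is therefore isomorphic to the cotangent fibration.
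This gives a path of exact symplectomorphisms of $W$, starting at the identity and ending at a map that sends the cotangent fibers to $J_1$-holomorphic planes.
These planes meet $L$ positively, and exactly once if $L$ is exact.

\subsection*{Structure of the paper}

Section~\ref{section-compactification} describes the compactification and states the central proposition.
Section~\ref{section-rulings} constructs the Lagrangian sphere rulings, and Section~\ref{section-reconstruction} recovers symplectomorphisms from them.
Theorem~\ref{thm-main} and Corollary~\ref{cor-current} are proved in Section~\ref{section-conclusion}.
Appendix~\ref{appendix-barrier} contains the proof of Theorem~\ref{thm-barrier}.

\section{The canonical bundle and compactification}\label{section-compactification}

\subsection{Conventions and the central proposition}

Let $z$ be a local holomorphic coordinate on $\Sigma$.
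We identify $w\,dz\in K$ with the real covector $\re(w\,dz)$.
In the coordinates $(z,w)$,
\[
\lambda=\re(w\,dz),\qquad \Omega=dw\wedge dz,\qquad \omega=\re\Omega,\qquad \beta_0=\im\Omega .
\]
These forms are globally defined on $W$.
We have $\omega\wedge\beta_0=0$ and $\beta_0^2=\omega^2$, and $\omega^2$ defines the complex orientation.
Let $\pr:X\to\Sigma$ be the projection and let $F\in H_2(X;\mathbb Z)$ be the fiber class.
We use $\pr$ to identify $\Delta$ with $\Sigma$.

Let $G$ be a finite group, possibly trivial, of holomorphic or antiholomorphic automorphisms of $\Sigma$.
Set $\epsilon(\gamma)=1$ if $\gamma\in G$ is holomorphic and $\epsilon(\gamma)=-1$ otherwise.
The cotangent lift of $\gamma$ extends to $X$ and satisfies
\begin{equation}\label{eq-action}
\gamma^*\lambda=\lambda,\qquad \gamma^*I=\epsilon(\gamma)I,\qquad \gamma^*\beta_0=\epsilon(\gamma)\beta_0,\qquad \gamma_*F=\epsilon(\gamma)F.
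\end{equation}

A symplectomorphism $\Phi$ of $W$ is \emph{exact} if $\Phi^*\lambda-\lambda$ is exact.
The main step is the following statement.

\begin{proposition}\label{prop-central}
Let $L\subset W$ be a closed connected $G$-invariant positive Lagrangian.
There are a smooth path $\Phi_t$, $0\leq t\leq1$, of $G$-equivariant exact symplectomorphisms of $W$ with $\Phi_0=\id$, and an almost complex structure $J_1$, such that $L$ and all the planes $\Phi_1(T_b^*\Sigma)$, $b\in\Sigma$, are $J_1$-holomorphic with their given orientations.
\end{proposition}

The maps $\Phi_t$ need not have compact support.
This causes no difficulty, since we only use them to move the compact surface $L$.

\subsection{The section at infinity}

The form $\Omega$ has a double pole along $\Delta$.
We use this through the following lemma.

\begin{lemma}\label{lemma-complete}
Let $a$ be a smooth real one-form on $X$.
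The vector field $V$ on $W$ defined by $\iota_V\omega=a$ is complete.
\end{lemma}

\begin{proof}
Near $\Delta$, use the coordinates $(z,v)$ with $v=1/w$, so that $\Omega=-v^{-2}dv\wedge dz$.
Write $a=\re(a_1dz+a_2dv)$ with $a_1,a_2$ smooth and complex-valued.
A $(1,0)$-form is determined by its real part, so $\iota_V\Omega=a_1dz+a_2dv$.
Therefore
\[
dz(V)=v^2a_2,\qquad dv(V)=-v^2a_1.
\]
Thus $V$ extends to a smooth vector field on the compact manifold $X$ which vanishes on $\Delta$.
Its flow exists for all time and preserves $W$.
\end{proof}

If $\kappa$ tames $I$ and $\sigma$ is a positive area form on $\Sigma$, then $\kappa+N\pr^*\sigma$ tames $I$ for every $N\geq0$.
For large $N$, it is positive on any given compact family of planes that are transverse to the fibers and oriented by $\pr$.
In particular, graphs of closed one-forms are positive.

\section{Lagrangian sphere rulings}\label{section-rulings}

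Throughout this section, $\kappa$ is a symplectic form on $X$ taming $I$.

\subsection{A convex family of almost complex structures}

At a point of $W$, define a pairing of two-forms by $\alpha\wedge\alpha'=\langle\alpha,\alpha'\rangle\,\omega^2$.
It has signature $(3,3)$.

Suppose that $\omega$ and $\beta$ span a positive definite plane.
Let $\widehat\beta$ be the positive multiple of $\beta-\langle\beta,\omega\rangle\omega$ with $\langle\widehat\beta,\widehat\beta\rangle=1$.
Then
\[
(\omega+i\widehat\beta)^2=0,\qquad (\omega+i\widehat\beta)\wedge(\omega-i\widehat\beta)=2\omega^2.
\]
Hence $\omega+i\widehat\beta=\eta_1\wedge\eta_2$, where $\eta_1,\eta_2,\overline\eta_1,\overline\eta_2$ is a basis of the complex covectors.
There is thus a unique complex structure $J_\beta$ on the tangent space for which $\omega+i\widehat\beta$ has type $(2,0)$.
It depends smoothly on $\beta$, induces the orientation $\omega^2$, and satisfies
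\begin{equation}\label{eq-sign}
J_{\beta_0}=I,\qquad J_{-\beta}=-J_\beta .
\end{equation}

\begin{lemma}\label{lemma-linear}
A real two-plane is $J_\beta$-invariant if and only if both $\omega$ and $\beta$ vanish on it.
One of the forms $\pm\kappa$ tames $J_\beta$ if and only if $\omega,\beta,\kappa$ span a positive definite three-dimensional space.
\end{lemma}

\begin{proof}
A nonzero $(2,0)$-form on a complex two-dimensional vector space vanishes on a pair of vectors exactly when they are linearly dependent over $\mathbb C$.
This proves the first assertion.

The real $(1,1)$-forms for $J_\beta$ are the orthogonal complement of $\operatorname{span}(\omega,\beta)$.
The restriction of $\kappa$ to a complex line depends only on its component $\kappa^{1,1}$ in this complement.
The Hermitian form associated to $\kappa^{1,1}$ is definite exactly when its determinant is positive, that is, when $\langle\kappa^{1,1},\kappa^{1,1}\rangle>0$.
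This proves the second assertion.
\end{proof}

Since $\kappa$ tames $I$, the forms $\omega,\beta_0,\kappa$ span a positive definite three-dimensional space at each $x\in W$.
The orthogonal complement $N_x$ of $\operatorname{span}(\omega,\kappa)$ therefore has signature $(1,3)$.
Its vectors of positive square form two opposite open convex cones.
Let $N_x^+$ be the cone containing the orthogonal projection of $\beta_0$, and set
\[
\cB_x=\{\beta\in\Lambda^2T_x^*W:\text{ the orthogonal projection of $\beta$ to $N_x$ lies in $N_x^+$}\}.
\]
The union $\cB$ of these sets is open in $\Lambda^2T^*W$, has convex fibers, and contains $\beta_0$.

For $\beta\in\cB_x$, Lemma~\ref{lemma-linear} shows that one of $\pm\kappa$ tames $J_\beta$.
The sign is constant on the connected set $\cB_x$ and is positive at $\beta_0$.
Thus
\begin{equation}\label{eq-tame}
\kappa\text{ tames }J_\beta\qquad\text{for every }\beta\in\cB.
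\end{equation}

\begin{lemma}\label{lemma-adapted}
Let $M\subset W$ be a closed submanifold.
Let $P\subset TW|_M$ be a smooth field of $\omega$-Lagrangian planes on which $\kappa$ vanishes nowhere.
There is a smooth section $\beta$ of $\cB$ that vanishes on $P$ and equals $\beta_0$ outside any prescribed neighborhood of $M$.
\end{lemma}

\begin{proof}
Fix $x\in M$ and a basis $e_1,e_2$ of $P_x$.
Let $\xi$ be the two-form with $\langle\alpha,\xi\rangle=\alpha(e_1,e_2)$ for all two-forms $\alpha$.
It is decomposable, so
\[
\langle\xi,\xi\rangle=0,\qquad \langle\kappa,\xi\rangle\neq0.
\]
The component of $\xi$ in $\operatorname{span}(\omega,\kappa)$ is nonzero and hence has positive square.
Its component $\xi'$ in $N_x$ consequently has negative square.
The orthogonal complement of $\xi'$ in $N_x$ has signature $(1,2)$, so it meets $N_x^+$.
Any element of this intersection lies in $\cB_x$ and vanishes on $P_x$.

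The two-forms vanishing on $P$ form a smooth vector bundle over $M$, and $\cB$ is open.
The element just found therefore extends to a local section of $\cB$ that vanishes on $P$.
Patch these local sections with $\beta_0$, used only away from $M$, by a partition of unity.
Both requirements are preserved by convex combinations.
\end{proof}

\subsection{The rulings}

Let $\beta_t$, $0\leq t\leq1$, be a smooth path of sections of $\cB$ which starts at $\beta_0$ and equals $\beta_0$ outside one compact set.
Put $J_t=J_{\beta_t}$ on $W$ and extend it by $I$ over $\Delta$.
By \eqref{eq-tame}, each $J_t$ is tamed by $\kappa$ on all of $X$.

The existence of the ruling in the next lemma is the theorem of Gromov \cite{Gromov} and McDuff \cite{McDuff} for irrational ruled surfaces.
We recall the short argument.

\begin{lemma}\label{lemma-ruling}
There is a smooth family of fibrations $\pi_t:X\to\Sigma$, with $\pi_0=\pr$ and $\pi_t|_\Delta=\id$, whose fibers are the $J_t$-holomorphic spheres in the class $F$.
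The fibers of $\pi_t|_W$ are $\omega$-Lagrangian planes.
\end{lemma}

\begin{proof}
Since $\pi_2(\Sigma)=0$, every sphere in $X$ represents a multiple of $F$.
For a nonconstant $J_t$-holomorphic sphere the multiple is positive, because $\kappa(F)>0$.
Spheres in the class $F$ are therefore simple and cannot degenerate to nodal curves.
By Gromov compactness, their moduli space over $t\in[0,1]$ is compact.

We have $F\cdot F=0$ and $c_1(F)=2$.
The adjunction formula and positivity of intersections \cite[Section~2.6]{MS} show that these spheres are embedded, and that distinct spheres for the same $t$ are disjoint.
Their normal bundles are trivial.
Hence the normal Cauchy--Riemann operator is surjective with two-dimensional kernel, and nonzero elements of the kernel vanish nowhere \cite{HLS}.

Consider the evaluation map from the moduli space with one marked point to $[0,1]\times X$.
By the preceding paragraph, it is an injective local diffeomorphism.
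Its domain is compact, and is nonempty because it contains the fibers of $\pr$ at $t=0$.
It is therefore a diffeomorphism.

The curve $\Delta$ is $J_t$-holomorphic and $F\cdot\Delta=1$, so each sphere meets $\Delta$ once, transversely.
Sending the sphere to this intersection point defines $\pi_t$.
Removing the point leaves a plane in $W$, which is Lagrangian by Lemma~\ref{lemma-linear}.
\end{proof}

\subsection{An invariant ruling adapted to the Lagrangian}

\begin{lemma}\label{lemma-invariant}
Let $L$ be as in Proposition~\ref{prop-central}.
The form $\kappa$ and the path $\beta_t$ can be chosen so that $L$ is $J_1$-holomorphic and every $\pi_t$ is $G$-equivariant.
\end{lemma}

\begin{proof}
First ignore $G$.
Take $\kappa$ from the definition of positivity.
Apply Lemma~\ref{lemma-adapted} with $M=L$, $P=TL$ and a relatively compact neighborhood of $L$ to obtain $\beta_1$.
Set
\[
\beta_t=(1-t)\beta_0+t\beta_1.
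\]
By Lemma~\ref{lemma-linear}, $L$ is $J_1$-holomorphic.
Its complex orientation is the one given by $\kappa$, since $\kappa$ tames $J_1$.
Some fiber of $\pi_1$ meets $L$, and it is distinct from $L$ because it meets $\Delta$.
Positivity of intersections gives $[L]\cdot F>0$.

Each $\gamma\in G$ preserves $L$ and the orientation of $X$.
By \eqref{eq-action} and $[L]\cdot F\neq0$, it multiplies the orientation of $L$ by $\epsilon(\gamma)$.
Thus $\epsilon(\gamma)\gamma^*\kappa$ tames $I$ and is positive on $L$.
After averaging these forms, we may assume that $\gamma^*\kappa=\epsilon(\gamma)\kappa$.

Repeat the construction with this $\kappa$.
The operation $\beta\mapsto\epsilon(\gamma)\gamma^*\beta$ preserves the pairing, preserves $\operatorname{span}(\omega,\kappa)$ and fixes $\beta_0$.
It therefore preserves $\cB$.
It also preserves the condition $\beta|_L=0$.
Averaging $\beta_1$, we obtain $\gamma^*\beta_t=\epsilon(\gamma)\beta_t$ for all $t$.
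Then $\gamma^*J_t=\epsilon(\gamma)J_t$ by \eqref{eq-sign}.
Consequently $\gamma$ permutes the $J_t$-holomorphic spheres in the class $F$, regarded as subsets of $X$.
As $\gamma$ preserves $\Delta$, this gives $\pi_t\gamma=\gamma\pi_t$.
\end{proof}

\section{Reconstruction}\label{section-reconstruction}

We now prove Proposition~\ref{prop-central}.
Fix the fibrations given by Lemma~\ref{lemma-invariant}.
We identify them with the cotangent fibration by the classical construction for complete Lagrangian fibrations; compare \cite{Weinstein}.

\subsection{The affine structure of the leaves}

For a one-form $\alpha$ on $\Sigma$, define a vector field $V_\alpha^t$ on $W$ by
\[
\iota_{V_\alpha^t}\omega=\pi_t^*\alpha .
\]
Since the fibers of $\pi_t|_W$ are Lagrangian, $V_\alpha^t$ is tangent to them.
Its restriction to the fiber over $b$ depends only on $\alpha(b)$.
The form $\pi_t^*\alpha$ is smooth on $X$, so $V_\alpha^t$ is complete by Lemma~\ref{lemma-complete}.

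Functions pulled back by $\pi_t$ Poisson commute.
Taking $\alpha$ exact, we see that the fields $V_\alpha^t$ commute on each fiber.
Their time-one flows therefore define an action of the vector space $T_b^*\Sigma$ on $\pi_t^{-1}(b)\cap W$, which we write as $(\alpha,x)\mapsto x+_t\alpha$.
All orbits are open, so the action is transitive with discrete stabilizer.
The stabilizer is trivial because the fiber is simply connected.

Thus $\pi_t|_W$ is an affine bundle modeled on $T^*\Sigma$.
This structure is smooth in $t$ and $G$-equivariant.
At $t=0$, it is the usual fiberwise addition of covectors.

Cartan's formula gives
\[
\mathcal L_{V_\alpha^t}\lambda=\pi_t^*\alpha+d\bigl(\lambda(V_\alpha^t)\bigr).
\]
The flow of $V_\alpha^t$ preserves $\pi_t$.
Integrating, we find that for any smooth section $s$ of $\pi_t|_W$ and any one-form $\alpha$ on $\Sigma$,
\begin{equation}\label{eq-translation}
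(s+_t\alpha)^*\lambda-s^*\lambda-\alpha\quad\text{is exact}.
\end{equation}

\subsection{Exact sections}

The affine bundles above form one smooth affine bundle over $[0,1]\times\Sigma$.
Choose a smooth section $\widetilde s_t$ of it such that $\widetilde s_0$ is the zero section.
Averaging in the affine fibers, we may take each $\widetilde s_t$ to be $G$-equivariant.
Define
\[
s_t=\widetilde s_t+_t\bigl(-\widetilde s_t^{\,*}\lambda\bigr).
\]
Then $s_t$ is equivariant, $s_0$ is the zero section, and $s_t^*\lambda$ is exact by \eqref{eq-translation}.
Set
\begin{equation}\label{eq-phi}
\Phi_t:T^*\Sigma\to W,\qquad \Phi_t(\alpha)=s_t(b)+_t\alpha\quad\text{for }\alpha\in T_b^*\Sigma .
\end{equation}
This is a smooth path of $G$-equivariant diffeomorphisms with $\Phi_0=\id$ and $\pi_t\Phi_t=\pr$.

For every one-form $\alpha$, regarded as a section of $T^*\Sigma$, differentiating \eqref{eq-translation} gives
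\[
\alpha^*\Phi_t^*\omega=s_t^*\omega+d\alpha=d\alpha=\alpha^*\omega .
\]
So $\Phi_t^*\omega$ and $\omega$ agree on every two-plane transverse to the fibers.
Such planes are dense, and hence $\Phi_t^*\omega=\omega$.

The closed form $\Phi_t^*\lambda-\lambda$ restricts on $Z$ to the exact form $s_t^*\lambda$.
It is exact because $W$ retracts onto $Z$.
Finally, $\Phi_1$ takes each cotangent fiber to a $J_1$-holomorphic plane.
It preserves their orientations because the path starts at the identity with $J_0=I$.
This proves Proposition~\ref{prop-central}.

\section{Conclusion of the proof}\label{section-conclusion}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take $\Phi_t$ from Proposition~\ref{prop-central}, and consider the Lagrangian embeddings $i_t=\Phi_t^{-1}|_L$.
The class $[i_t^*\lambda]\in H^1(L;\mathbb R)$ is independent of $t$, because the maps $\Phi_t$ are exact.
Hence the one-forms $i_t^*(\iota_{\partial_ti_t}\omega)$ are exact.
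Write them as $-dh_t$, with $h_t$ smooth in $t$.

Extend the functions $h_t\circ i_t^{-1}$ to a smooth family of Hamiltonians on $W$ with common compact support.
The embeddings $i_t$ are equivariant, so we may average both $h_t$ and its extension over $G$.
The resulting Hamiltonian isotopy commutes with $G$ and takes $L$ to $L_1=\Phi_1^{-1}(L)$.

The surface $L$ and the planes $\Phi_1(T_b^*\Sigma)$ are $J_1$-holomorphic.
By positivity of intersections, $L_1$ meets each cotangent fiber in finitely many points, all of positive index.
This proves (1).

Suppose now that $L$ is exact.
Its projection to $\Sigma$ is a homotopy equivalence \cite{AK}, so $[L]\cdot F=\pm1$.
The sign is positive by (1).
An intersection of holomorphic curves has index one only if it is transverse.
Therefore $L_1$ meets every fiber exactly once, transversely.
It is thus the graph of a $G$-invariant one-form.
This form is exact because $L_1$ is exact, and it has a $G$-invariant primitive $f$.
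The graphs of $(1-t)df$ join $L_1$ to $Z$, and this path extends as above to an equivariant compactly supported Hamiltonian isotopy.
We have proved (2) and (3).

For (4), let $L_y$ be a family as in the statement, and orient each $L_y$ by $[L_y]\cdot F=1$.
As we have just seen, this agrees with the orientation given by any form as in the definition of positivity.
The symplectic forms that tame $I$ and are positive on $L_y$ form a nonempty convex set, and membership in it is an open condition on $y$.
A partition of unity therefore gives a smooth family $\kappa_y$.

The sections $\beta_1$ and $\widetilde s_t$ are also obtained by partitions of unity, and can be chosen smoothly in $y$.
The proof of Lemma~\ref{lemma-ruling} applies with the additional parameter.
We obtain a homotopy from $L_y$ to a family of exact graphs, and fiberwise scaling contracts that family to $Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-current}]
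We use Sullivan's duality argument \cite{Sullivan}.
Fix a complex structure on $\Sigma$ and a K\"ahler metric on $X$.
Let $E$ be the disjoint union of the compact set of unit bivectors of oriented complex lines in $TX$ and the compact set of oriented unit tangent bivectors of $L$.
Integration against probability measures on $E$ defines a weakly compact convex set $\mathcal K$ of two-dimensional currents.

The boundaries form a weakly closed subspace, whose annihilator is the space of closed two-forms.
If $\mathcal K$ contained no boundary, the Hahn--Banach theorem would give a smooth closed two-form that is positive on $E$.
Such a form tames $I$ and is positive on $L$.
Theorem~\ref{thm-main} would then show that $L$ is Hamiltonian isotopic to $Z$, contrary to the hypothesis.

So $\mathcal K$ contains a boundary, which has the form $T+\mu[L]$.
If $\mu$ were zero, then $T$ would be a boundary with positive K\"ahler area, which is impossible.
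\end{proof}

\appendix
\section{Levi-flat barriers in higher genus}\label{appendix-barrier}

In this appendix we prove Theorem~\ref{thm-barrier}.
We use the classical foliations of the unit cotangent bundle of a hyperbolic surface by planes centered at points of the circle at infinity.
Their realization as Levi-flat hypersurfaces appears in \cite{DO}.
The point here is to make two such hypersurfaces Levi-flat at once, with oppositely oriented leaves.

Write $\Sigma=\HH/\Gamma$, where $\HH=\{x+iy:y>0\}$ has area form $\sigma=y^{-2}dx\wedge dy$.
Let $Y_r=\{|p|=r\}\subset W$, and let $\widetilde Y_r\subset T^*\HH$ be its lift.

\begin{lemma}\label{lemma-barrier}
Let $J$ be an almost complex structure on $W$ inducing the orientation $\omega^2$.
Suppose that, for $r=2$ and $r=3$, the hypersurface $\widetilde Y_r$ is a union of $J$-holomorphic graphs of one-forms on $\HH$.
Suppose also that the graphs project to $\HH$ preserving orientation for one value of $r$ and reversing orientation for the other.
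Then $J$ has the property in Theorem~\ref{thm-barrier}.
\end{lemma}

\begin{proof}
Let $u:S\to W$ be as in the theorem.
Since $u$ is trivial on $\pi_1$, it lifts to $\widetilde u:S\to T^*\HH$.
For a one-form $\alpha$ on $\HH$ with $|\alpha|\leq3$, the graph of $\alpha$ is properly embedded and disjoint from $\widetilde u(\partial S)$.
Orient it by the projection to $\HH$.
Its intersection number $n$ with $\widetilde u$ is well defined.
This number is independent of $\alpha$, since the condition $|\alpha|\leq3$ is convex.

The image of $\widetilde u$ is not contained in any of the holomorphic graphs.
Positivity of intersections gives $n\geq0$ for one family and $-n\geq0$ for the other.
Hence $n=0$, and $\widetilde u$ is disjoint from every graph in both families.
In particular, $u$ misses $Y_3$.
Since $S$ is connected, its image lies in $\{|p|>3\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-barrier}]
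The one-forms
\[
a_\infty=\frac{dx}{y},\qquad c_\infty=\frac{dy}{y}
\]
have unit length and are invariant under the stabilizer of $\infty$ in $\mathrm{PSL}(2,\mathbb R)$.
Transporting them by this group gives one-forms $a_\zeta$ and $c_\zeta$, for $\zeta\in\partial\HH$, with
\[
da_\zeta=\sigma,\qquad dc_\zeta=0.
\]
The stabilizer of a point $q\in\HH$ acts simply transitively both on $\partial\HH$ and on the unit circle in $T_q^*\HH$.
Hence, for $r\neq0$, the graphs of the forms $ra_\zeta$ foliate $\widetilde Y_{|r|}$, and so do the graphs of the forms $rc_\zeta$.
These foliations are $\Gamma$-invariant and descend to $Y_{|r|}$.

\medskip
\noindent\emph{Case 1: A compatible structure.}
Use the graphs of $2a_\zeta$ on $Y_2$ and the graphs of $-3a_\zeta$ on $Y_3$.
The form $\omega$ restricts to them as $2\sigma$ and $-3\sigma$, respectively.
Their tangent planes therefore form a symplectic subbundle of $TW$ along $Y_2\cup Y_3$.
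Choose compatible complex structures on this subbundle and on its symplectic complement.
Extend their sum to a compatible $J$ on $W$ with the prescribed values on $\{|p|\geq4\}$.
The two families of graphs have opposite complex orientations, and Lemma~\ref{lemma-barrier} applies.

\medskip
\noindent\emph{Case 2: A structure with Lagrangian complex lines.}
Use the graphs of $2c_\zeta$ on $Y_2$ and the graphs of $3c_\zeta$ on $Y_3$.
Their tangent planes are Lagrangian and transverse to the fibers.
Choose a K\"ahler form $\kappa$ on $X$ that is positive on these planes for the orientation given by $\pr$.
Lemma~\ref{lemma-adapted} gives a section $\beta$ of $\cB$ that vanishes on them and equals $\beta_0$ on $\{|p|\geq4\}$.
Both families are $J_\beta$-holomorphic and project to $\HH$ preserving orientation.

Let $\theta$ be a smooth function on $W$ that equals $\pi$ on $\{|p|\leq2\}$ and $0$ on $\{|p|\geq3\}$.
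Set
\[
\beta'=(\cos\theta)\,\beta+(\sin\theta)\,\kappa .
\]
Since $\omega,\beta,\kappa$ span a positive definite three-dimensional space, $\omega$ and $\beta'$ span a positive definite plane everywhere.
Thus $J=J_{\beta'}$ is defined on $W$.
Its complex lines are Lagrangian by Lemma~\ref{lemma-linear}, and it equals $I$ on $\{|p|\geq4\}$.
By \eqref{eq-sign}, we have $J=J_\beta$ along $Y_3$ and $J=-J_\beta$ along $Y_2$.
Lemma~\ref{lemma-barrier} again applies.
\end{proof}

In the second case, $J$ extends by $I$ over $\Delta$, but no $J$-holomorphic sphere in the class $F$ meets $Z$.
Indeed, removing from such a sphere a small disk around its intersection with $\Delta$ would give a disk contradicting the theorem.
So the conclusion of Lemma~\ref{lemma-ruling} fails for this $J$.

\end{document}
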